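# Hodge structures on smoothings of normal crossing varieties: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-W. Chen proved that the nearby fibres of a semistable degeneration with $\partial\bar\partial$-strata satisfy the $\partial\bar\partial$-lemma if the monodromy weight condition holds. He also computed the signature of the cup product on each middle Hodge component. We give a short proof of both results in full generality, using one rescaling and one polynomial identity.

Chen's headline theorem replaces the monodromy weight condition by the local invariant cycle property, and asserts that the two are equivalent. They are not, and that formulation is false in general. We prove it in every dimension in which it is true, and give counterexamples in all other dimensions.

## 1. Introduction

### 1.1. Setting

Let $f:X\to\Delta$ be a semistable degeneration of compact complex $m$-folds. Thus $X$ is a connected complex manifold, $f$ is proper and is smooth over $\Delta^*$, and $X_0$ is a reduced simple normal crossing divisor. Let $E(k)$ be the disjoint union of the $k$-fold intersections of components of $X_0$. We assume throughout that these strata are $\partial\bar\partial$-manifolds.

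A decreasing filtration $\Phi$ on a complexified real vector space $H$ is *pure of weight $d$* if $H=\Phi^p\oplus\overline{\Phi^{d+1-p}}$ for all $p$. Then $H$ is the direct sum of the spaces $\Phi^{p,q}=\Phi^p\cap\overline{\Phi^q}$ with $p+q=d$.

Write $t=e^{2\pi iz}$. Parallel transport over the upper half-plane identifies all $H^d(X_t,\mathbb C)$ with one space $H^d$. Let $\Phi(z)$ be the Hodge filtration of $X_t$ on $H^d$. The monodromy $T$ is unipotent. We put $N=-\log T$, so that $\Phi(z+1)=e^N\Phi(z)$.

We start from the same two classical results as Chen.

**(D)** [DGMS, (5.21)] A compact complex manifold satisfies the $\partial\bar\partial$-lemma if and only if its Frölicher spectral sequence degenerates at $E_1$ and the Hodge filtration on each $H^d$ is pure of weight $d$.

**(S)** [St], [PS, §11.2] For small $t\ne0$, the Frölicher spectral sequence of $X_t$ degenerates at $E_1$. Moreover $\Phi(z)=e^{zN}F(t)$, where the filtration $F(t)$ extends holomorphically to $t=0$. Steenbrink's weight filtration $W$ and $F(0)$ form a mixed Hodge structure on $H^d$, on which $N$ has type $(-1,-1)$.

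Steenbrink's construction uses Kähler hypotheses only to obtain pure Hodge structures on the strata, so it applies here; compare [Fr, §2].

Consider two conditions.

- $(\mathrm W_d)$, the *monodromy weight condition*: $N^l:\operatorname{Gr}^W_{d+l}H^d\to\operatorname{Gr}^W_{d-l}H^d$ is bijective for all $l\ge0$.
- $(\mathrm C_d)$, the *local invariant cycle property*: the image of $H^d(X)\to H^d$ is $\ker N$.

On $H^m$ put $S(u,v)=\epsilon(m)\int u\wedge v$, where $\epsilon(n)=(-1)^{n(n-1)/2}$. Assume $(\mathrm W_m)$. For $l=a+b-m\ge0$, let $P^{a,b}$ be the $(a,b)$-part of the kernel of $N^{l+1}$ on $\operatorname{Gr}^W_{m+l}H^m$. It carries the Hermitian form
$$h^{a,b}(v,w)=i^{a-b}S(v,N^l\bar w).$$
We write $\operatorname{sign}$ for the pair $(n_+,n_-)$.

### 1.2. Results

**Theorem A** (Chen [Ch, Theorems 4.1 and 4.3]). *The following hold for all sufficiently small $t\neq0$.*

1. *If $(\mathrm W_d)$ holds, the Hodge filtration on $H^d(X_t)$ is pure of weight $d$. If $(\mathrm W_d)$ holds for all $d$, then $X_t$ is a $\partial\bar\partial$-manifold.*
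2. *If $(\mathrm W_m)$ holds and $p+q=m$, the form $h(u,v)=i^{p-q}S(u,\bar v)$ on $H^{p,q}(X_t)$ satisfies*
$$\operatorname{sign}h=\sum_{a\ge p,\ b\ge q}\operatorname{sign}h^{a,b}.\tag{1}$$

Formula (1) is Chen's double sum, reindexed by $(a,b)=(p+r,k+r)$. Its expression in terms of the strata is recalled in §2.3.

Chen's headline statement [Ch, Theorem 1.3] is presented as a reformulation of Theorem A. It makes two assertions, for small $t\ne0$.

- **(I)** If $(\mathrm C_d)$ holds for all $d$, then $X_t$ is a $\partial\bar\partial$-manifold.
- **(II)** If $(\mathrm C_m)$ holds, then $H^m(X_t)$ is pure of weight $m$ and (1) holds.

These cannot be proved as stated. The next theorem determines the dimensions in which they hold.

**Theorem B.**

1. *Assertion (I) is true for $m\le2$, and (II) is true for $m\le3$. Both are true in every dimension if $X_0$ has no triple points.*
2. *Assertion (I) is false for every $m\ge3$, and (II) is false for every $m\ge4$, even if all components of $X_0$ are projective.*

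The faulty step is [Ch, Theorem 2.7], which extends a statement of El Zein [EZ] to non-Kähler $X$. It asserts that $(\mathrm C_d)$ and $(\mathrm C_{2m-d})$ imply $(\mathrm W_d)$. Chen's applications use $(\mathrm W_d)$ directly, so this error does not affect them.

### 1.3. Earlier work and what is new

For polarized mixed Hodge structures, the linear algebra behind Theorem A is due to Cattani, Kaplan and Schmid [CKS, Corollary 3.13], [CK]. Friedman [Fr] and Li [Li] treated Clemens manifolds. Lee [Le] and Sano [Sa] treated further cases with $N^2=0$.

The only complete proof of Theorem A that I know is Chen's [Ch, §§3.4 and 6]. It uses:

- Deligne's splitting and its compatibility with $S$;
- determinants evaluated by counting Young tableaux;
- weight estimates for the error terms in wedge products;
- an induction through the Gaussian elimination of a Gram matrix;
- a separate perturbation argument to pass from $F(0)$ to $F(t)$.

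Chen also remarks [Ch, Remark 3.6] that purity of $e^{zN}F(0)$ could be obtained by adapting [CKS] to a classifying space of unpolarized Hodge structures.

Our proof is in §2 and uses none of the five ingredients. Rescaling by weights is an idea of Schmid [Sch] and of [CKS], and we use the classical polynomial model of a Jordan block. There are two simplifications, relative to [CKS] as well as [Ch].

First, we rescale by an *arbitrary* real splitting of $W$, and let $N$ and $S$ move together with the filtration. No canonical splitting, $\mathfrak{sl}_2$-triple or period domain is needed. One limit removes both the extension data and the dependence on $t$.

Second, we write down the Hodge decomposition of the limit in closed form. This gives purity and signature together.

Sections 3 and 4 prove Theorem B, whose counterexamples appear to be new. They are not needed for Theorem A.

## 2. Proof of Theorem A

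We prove the following statement of linear algebra, which contains [Ch, Theorems 3.2 and 3.4].

**Proposition 1.** *Let $(H,W,F)$ be a real mixed Hodge structure. Let $N$ be a real endomorphism of type $(-1,-1)$ such that $N^l:\operatorname{Gr}^W_{d+l}\to\operatorname{Gr}^W_{d-l}$ is bijective for all $l\ge0$. Let $F(t)$ be a holomorphic family of filtrations with $F(0)=F$. Then $\Phi(z)=e^{zN}F(e^{2\pi iz})$ is pure of weight $d$ for $\operatorname{Im}z\gg0$.*

*Suppose also that $S$ is a real nondegenerate $(-1)^d$-symmetric form, that $N$ is skew for $S$, and that $S(F^p,F^{d+1-p})=0$ for all $p$. Define $P^{a,b}$ and $h^{a,b}$ as above, with $d$ in place of $m$. Then (1) holds on $\Phi(z)^{p,q}$ for $\operatorname{Im}z\gg0$.*

The filtration $W$ is uniquely determined by $N$ and $d$. When $S$ is given, it is therefore self-dual: $W_k^\perp=W_{2d-1-k}$ [Sch, Lemma 6.4]. So $S$ induces perfect pairings between $\operatorname{Gr}^W_{d+k}$ and $\operatorname{Gr}^W_{d-k}$. For the first assertion of the proposition, ignore every mention of $S$ below.

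### 2.1. Rescaling to the associated graded

Choose any subspaces $H_k$, defined over $\mathbb R$, with $W_{d+k}=H_k\oplus W_{d+k-1}$. They identify $H=\bigoplus H_k$ with $\operatorname{Gr}^WH$. Let $N_0$, $S_0$ and $F_0$ be the objects induced on $\operatorname{Gr}^WH$.

Write $z=x+iy$, and let $g_y$ act on $H_k$ by $y^{k/2}$. As $y\to\infty$, uniformly in $x$,
$$g_y(yN)g_y^{-1}\to N_0,\qquad S(g_y^{-1}\cdot,g_y^{-1}\cdot)\to S_0,\qquad g_yF(t)\to F_0.$$
Indeed:

- The component of $N$ of degree $-j$ vanishes unless $j\ge2$, and it is multiplied by $y^{1-j/2}$.
- The restriction of $S$ to $H_j\times H_k$ vanishes unless $j+k\ge0$, and it is multiplied by $y^{-(j+k)/2}$.
- Take a basis of $F^p$ adapted to $W$. The top-degree components of its vectors form a basis of $F_0^p$. Extend each basis vector $v$ to a section $v(t)=v+O(|t|)$ of $F(t)^p$. If $v$ has top component $v_k\in H_k$, then $y^{-k/2}g_yv(t)\to v_k$, because $|t|=e^{-2\pi y}$ decays faster than every power of $y$.

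Hence the real automorphism $g_ye^{-xN}$ carries $\Phi(z)$ to
$$\exp\!\big(i\,g_y(yN)g_y^{-1}\big)\,g_yF(t)\ \longrightarrow\ e^{iN_0}F_0.$$
Since $e^{-xN}$ is an isometry, the same automorphism carries $S$ to a form tending to $S_0$.

Purity is an open condition. On pure filtrations the intersections $\Phi^p\cap\overline{\Phi^q}$ are transverse, so they vary continuously. The signature of a nondegenerate Hermitian form is locally constant. It therefore suffices to show that $e^{iN_0}F_0$ is pure, and that $S_0$ gives nondegenerate forms $h$ of signature (1).

### 2.2. The graded case

Drop the subscripts $0$ and put $\Phi=e^{iN}F$. We have the Lefschetz decomposition
$$H=\bigoplus_{a,b}\ \bigoplus_{j=0}^{l}N^jP^{a,b},\qquad l=a+b-d.$$
For $v\in P^{a,b}$ and a polynomial $\varphi(s)$ of degree at most $l$, define $\varphi v\in H$ by linearity from
$$s^kv=k!\,N^{l-k}v.$$
Then $N$ acts as $d/ds$, so $e^{iN}$ is the substitution $s\mapsto s+i$. Also $\overline{\varphi v}=\bar\varphi\,\bar v$.

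**Purity.** Fix $p+q=d$. The vector $s^kv$ has Hodge type $(d-b+k,\,d-a+k)$. Thus $F^p$ is spanned by the $\varphi v$ with $\operatorname{ord}_0\varphi\ge b-q$. Translating and conjugating, we find that on the summand belonging to $P^{a,b}$,
$$\Phi^p=\{\operatorname{ord}_{-i}\varphi\ge b-q\},\qquad \overline{\Phi^q}=\{\operatorname{ord}_{i}\varphi\ge a-p\}.$$
The two bounds add up to $l$. So $\Phi^p$ and $\overline{\Phi^{q+1}}$ have complementary dimensions. They meet in $0$, because a nonzero polynomial of degree at most $l$ cannot have $l+1$ zeros. Hence $\Phi$ is pure, and
$$\Phi^{p,q}=\bigoplus_{a\ge p,\ b\ge q}(s+i)^{b-q}(s-i)^{a-p}\,P^{a,b}.\tag{2}$$

**Signature.** Let $v\in P^{a,b}$ and $w\in P^{a',b'}$, and put $l'=a'+b'-d$. Then
$$S(N^jv,N^k\bar w)=(-1)^jS(v,N^{j+k}\bar w).$$
If this is nonzero, then $2(j+k)=l+l'$ by weight, and $j+k\le\min(l,l')$ by primitivity. So $j+k=l=l'$. Since $S$ is real and $S(F^r,F^{d+1-r})=0$ for all $r$, the Hodge types then force $(a,b)=(a',b')$.

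It follows that the sum (2) is $h$-orthogonal and that each $h^{a,b}$ is nondegenerate. It also follows that $s^kv$ pairs with $s^j\bar v$ only when $j+k=l$.

Now put $j=a-p$, $k=b-q$ and $u=(s+i)^k(s-i)^jv$. Apply the isometry $e^{-iN}$ to both $u$ and $\bar u$. Since $j+k=l$, only the lowest-order terms pair:
$$
\begin{aligned}
S(u,\bar u)&=S\big(s^k(s-2i)^jv,\ s^j(s-2i)^k\bar v\big)\\
&=(-2i)^l\,j!\,k!\,S(N^jv,N^k\bar v)\\
&=2^l\,j!\,k!\;i^{\,j-k}\,S(v,N^l\bar v).
\end{aligned}
$$
Multiplying by $i^{p-q}$ gives
$$h(u,u)=2^l\,j!\,k!\;h^{a,b}(v,v).$$
So each summand of (2) is isometric to $(P^{a,b},h^{a,b})$, up to a positive constant. This proves Proposition 1. ∎

### 2.3. The geometric statement

By (S) and $(\mathrm W_d)$, Proposition 1 applies to $H^d$. Together with (D), this gives part 1 of Theorem A.

The form $S$ on $H^m$ is real, nondegenerate, $(-1)^m$-symmetric and monodromy invariant. By the types of differential forms, $S(\Phi(z)^p,\Phi(z)^{m+1-p})=0$. Since $e^{zN}$ is an isometry, the same relation holds for $F(t)$, and by continuity for $F(0)$. Proposition 1 now gives part 2. ∎

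**The formula in terms of the strata.** As in [Ch], the right side of (1) is read off from the standard description of $\operatorname{Gr}^W$ [St], [PS, §§11.2–11.3]. Omitting Tate twists, put
$$K^d_r=\bigoplus_{k\ge0}H^{d-|r|-2k}\big(E(|r|+2k+1)\big).$$
Then $\operatorname{Gr}^W_{d+r}H^d$ is the middle cohomology of
$$K^{d-1}_{r+1}\xrightarrow{\ \theta-\gamma\ }K^d_r\xrightarrow{\ \theta-\gamma\ }K^{d+1}_{r-1}.\tag{3}$$
Here $\theta$ and $\gamma$ are the alternating sums of the restriction and Gysin maps. They are adjoint under Poincaré duality. Up to a nonzero constant, $N$ is induced by the identity on the summands common to $K^d_r$ and $K^d_{r-2}$.

Fujisawa computed the cup product in these terms [Fu, Lemma 6.13 and the proof of Theorem 8.11]; see also [FN, §4]. For $v\in P^{a,b}$ represented by $(v_k)\in K^m_l$, his formula reads
$$h^{a,b}(v,v)=i^{a-b}\,\epsilon(m-l)\sum_k\int_{E(l+2k+1)}v_k\wedge\bar v_k.$$
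This formula only translates (1) and was not used to prove it.

## 3. Proof of Theorem B(1)

We use a standard criterion; see [PS, proof of Theorem 11.43].

**Lemma 2.** *$(\mathrm C_d)$ holds if and only if $\ker N\subset W_dH^d$.*

*Proof.* Put $X^*=X\setminus X_0$. The sequence of the pair and the Wang sequence are exact sequences of mixed Hodge structures:
$$H^d(X)\to H^d(X^*)\to H^{d+1}(X,X^*),\qquad H^d(X^*)\to H^d\xrightarrow{N}H^d(-1).$$
The space $H^d(X)=H^d(X_0)$ has weights $\le d$. The space $H^{d+1}(X,X^*)=H^{2m+1-d}(X_0)^\vee(-m-1)$ has weights $\ge d+1$. By strictness, the image of $H^d(X)$ in $H^d$ is $W_d\cap\ker N$. ∎

Assume $(\mathrm C_d)$ and $(\mathrm C_{2m-d})$. Assume also that $m\le2$, or $d=m=3$, or $E(3)=\emptyset$. By Theorem A, it suffices to show that $N^r:\operatorname{Gr}^W_{d+r}H^d\to\operatorname{Gr}^W_{d-r}H^d$ is bijective for all $r\ge1$.

*The case $r=1$.* By Lemma 2 and strictness, the map is injective, and so is its counterpart on $H^{2m-d}$. Poincaré duality in (3) gives
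$$\dim\operatorname{Gr}^W_{d\pm1}H^d=\dim\operatorname{Gr}^W_{2m-d\mp1}H^{2m-d}.$$
Hence both maps are bijective.

*The case $r\ge2$.* We have $K^d_{\pm r}=0$ if $E(3)=\emptyset$ or $r>\min(d,2m-d)$. In the remaining cases, $d=m$ and $n=m-r\in\{0,1\}$. Then $V=K^m_{\pm r}=H^n(E(r+1))$ is the middle cohomology of a union of points or curves, so it is polarized by the cup product.

Let $I=\theta H^n(E(r))\subset V$. By (3), $N^r$ is a nonzero multiple of the natural map $I^\perp\to V/I$. This is bijective, because $I$ is a Hodge substructure of a polarized Hodge structure. ∎

## 4. Proof of Theorem B(2)

We construct a degeneration of threefolds in which $N$ has a Jordan block on $H^4$ with weights $6$ and $4$. Lemma 2 allows such a block, but $(\mathrm W_4)$ does not. We use Mumford's toric construction [Mu], applied to an integral affine manifold; compare [GS].

### 4.1. A group and a triangulation

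Let $\Gamma_0$ be the group of maps
$$x\mapsto(x_1+2k,\ \sigma x_2+2l,\ \sigma x_3+2n),\qquad k,l,n\in\mathbb Z,\quad\sigma=(-1)^k.$$
It is torsion-free, and acts properly discontinuously and cocompactly on $\mathbb R^3$.

Put $\psi(x)=(x_1,x_2,x_3+x_1x_2)$ and $\Gamma=\psi\Gamma_0\psi^{-1}$. After renaming $n+2kl$ as $n$, the elements of $\Gamma$ are the integral affine maps
$$x\mapsto Ax+c=(x_1+2k,\ \ \sigma x_2+2l,\ \ \sigma x_3+2lx_1+2k\sigma x_2+2n).\tag{4}$$

The planes $x_i\in\mathbb Z$ and $x_i\pm x_j\in2\mathbb Z$ $(i\neq j)$ cut each unit cube into six unimodular simplices. This gives a $\Gamma_0$-invariant triangulation $\mathcal T_0$. Call one of these planes *vertical* if its equation does not involve $x_3$. The vertical planes cut the $(x_1,x_2)$-plane into unimodular triangles.

Let $\lambda(x_1,x_2)$ be affine on each triangle and equal to $x_1x_2$ on $\mathbb Z^2$. Put $\psi'(x)=(x_1,x_2,x_3+\lambda(x_1,x_2))$. Over each triangle, this homeomorphism is integral affine of determinant $1$. So $\mathcal T=\psi'(\mathcal T_0)$ is a unimodular triangulation.

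Since $\psi'=\psi$ on $\mathbb Z^3$, the affine group $\Gamma$ permutes the vertex sets of the simplices of $\mathcal T$. Hence it preserves $\mathcal T$.

### 4.2. The degeneration

The cones over $\mathcal T\times\{1\}$ define a smooth toric variety, locally of finite type, with torus coordinates $(u_1,u_2,u_3,t)$. Let $Y$ be its open subset $|t|<1$. Then $Y_t=(\mathbb C^*)^3$ for $t\neq0$. The fibre $Y_0$ is a reduced simple normal crossing divisor. It has one compact toric component for each vertex, whose fan is given by the star of that vertex.

The group $\Gamma$ acts on $Y$ over $\Delta$ by $u_i\mapsto t^{c_i}\prod_ju_j^{A_{ij}}$. Put $X=Y/\Gamma$.

*$X$ is a manifold, proper over $\Delta$.* The map $\mu=(\log|u_i|/\log|t|)_i$ to $\mathbb R^3$ is defined on the dense open set $t\ne0$ and is $\Gamma$-equivariant. The chart of a $3$-simplex $\tau$ has coordinates $w_0,\dots,w_3$ with $t=w_0w_1w_2w_3$. In it, the barycentric coordinates of $\mu$ with respect to $\tau$ are $\log|w_j|/\log|t|$.

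These coordinates are locally bounded below and sum to $1$. So $\mu$ is bounded near each point of $Y$. Therefore $\Gamma$ acts properly discontinuously on $Y$, and freely because it is torsion-free. Moreover, $\mu^{-1}(\tau)$ lies in the closed unit polydisc of the chart, and there are finitely many $\tau$ modulo $\Gamma$. The images of finitely many compact sets thus cover $\{0<|t|\le r\}\subset X$ for each $r<1$, and by density they cover $\{|t|\le r\}$. So $X\to\Delta$ is proper.

*$X$ is semistable with toric strata.* By (4), $\Gamma$ preserves vertices modulo $2$, whereas adjacent vertices differ modulo $2$. So each component of $Y_0$ is disjoint from its other translates and embeds in $X$.

*The components are projective.* At a vertex of $\mathcal T_0$, let $\rho=\sum|\ell|$, summed over the equations $\ell=0$ of the planes through it. Let $\rho'$ be the same sum over the vertical planes only. For large $R$, the function $\rho\circ\psi'^{-1}+R\rho'$ is strictly convex across each wall of the corresponding fan. The first term ensures this at non-vertical walls, across which $\psi'$ is affine. The second ensures it at vertical walls.

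### 4.3. Cohomology and monodromy

Write $u_j=\exp2\pi i(\phi_j+zx_j)$, with $x\in\mathbb R^3$ and $\phi\in(\mathbb R/\mathbb Z)^3$. In these coordinates $\Gamma$ acts by $(x,\phi)\mapsto(Ax+c,A\phi)$, independently of $z$. This trivializes the family over the upper half-plane, with fibre
$$M=\big(\mathbb R^3\times(\mathbb R/\mathbb Z)^3\big)/\Gamma.$$
Define real one-forms
$$
\begin{aligned}
a_1&=dx_1,& a_2&=dx_2,& a_3&=dx_3-x_1dx_2-x_2dx_1,\\
b_1&=d\phi_1,& b_2&=d\phi_2,& b_3&=d\phi_3-x_1d\phi_2-x_2d\phi_1.
\end{aligned}
$$
The map (4) fixes $a_1,b_1$ and multiplies the other four forms by $\sigma$. All six are closed except $b_3$. Omitting wedge signs,
$$db_3=-\kappa,\qquad\kappa=a_1b_2-b_1a_2.$$

Replacing $z$ by $z+1$ changes the trivialization by $\phi\mapsto\phi+x$, which pulls $b_j$ back to $b_j+a_j$. Hence $N$ is induced by the derivation
$$Nb_j=a_j,\qquad Na_j=0.$$

The subgroup $\sigma=1$ defines a double cover $M'\to M$. It is a principal circle bundle, with connection form $b_3$, over the $5$-torus with coordinates $(\psi^{-1}(x),\phi_1,\phi_2)$. Put $B=\Lambda(a_1,b_1,a_2,b_2)$. The Gysin sequence gives
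$$H^*(M')=\big(B/\kappa B\ \oplus\ \operatorname{Ann}_B(\kappa)\,b_3\big)\otimes\Lambda(a_3).$$
Put $e=a_1b_2+b_1a_2$ and $U=\langle a_1b_1,\,a_2b_2,\,b_1b_2,\,e,\,a_1a_2\rangle$. The form $\kappa$ is symplectic, and $U$ is its annihilator in $B^2$. Therefore
$$B/\kappa B\cong B^0\oplus B^1\oplus U,\qquad\operatorname{Ann}_B(\kappa)=U\oplus B^3\oplus B^4.$$

The cohomology of $M$ is the part with an even number of factors of index $2$ or $3$. This gives the following table. In degree $4$ we use that the forms in $B^3a_3$ are exact.

| $d$ | basis of $H^d$ | basis of $\ker N$ |
|---|---|---|
| 0 | $1$ | $1$ |
| 1 | $b_1,\ a_1$ | $a_1$ |
| 2 | $b_2a_3,\ a_2a_3,\ a_1b_1,\ a_2b_2$ | $a_2a_3,\ a_1b_1,\ a_2b_2$ |
| 3 | $\{b_1b_2,\ e,\ a_1a_2\}\cdot\{b_3,\ a_3\}$ | $ea_3-2a_1a_2b_3,\ a_1a_2a_3$ |
| 4 | $a_1b_1b_2b_3,\ a_1b_1a_2b_3,\ a_1b_1a_3b_3,\ a_2b_2a_3b_3$ | $a_1b_1a_2b_3,\ a_1b_1a_3b_3,\ a_2b_2a_3b_3$ |
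| 5 | $b_1a_2b_2a_3b_3,\ a_1a_2b_2a_3b_3$ | $a_1a_2b_2a_3b_3$ |
| 6 | $a_1b_1a_2b_2a_3b_3$ | $a_1b_1a_2b_2a_3b_3$ |

### 4.4. The Hodge filtration

The differential preserves the number of factors $b_j$, so this number grades the cohomology. Let $G^p$ be the span of the classes with at least $p$ such factors.

The forms $e^{zN}b_j=b_j+za_j$ are combinations of the $du_i/u_i$, so they have type $(1,0)$. Hence $e^{zN}G^p\subset\Phi(z)^p$. Under Poincaré duality $(G^{4-p})^\perp=G^p$, and $\Phi(z)^p\perp\Phi(z)^{4-p}$ by type. Therefore
$$\Phi(z)^p\subset(e^{zN}G^{4-p})^\perp=e^{zN}G^p.$$
Thus $\Phi(z)=e^{zN}G$, and the limit filtration is $F(0)=G$.

### 4.5. Conclusion

*Every $(\mathrm C_d)$ holds.* The strata are smooth projective toric varieties. By (3), only Hodge types $(p,p)$ occur in $H^d$, and hence in its mixed Hodge substructure $\ker N$. The table shows that $\ker N\cap G^p=0$ whenever $2p>d$. So $\ker N\subset W_d$, and Lemma 2 gives $(\mathrm C_d)$.

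*No smooth fibre satisfies the $\partial\bar\partial$-lemma.* Let $v=a_1b_1b_2b_3\in G^3H^4$. Then $Nv=a_1b_1a_2b_3\in G^2$ and $N^2v=0$. The nonzero class $\omega=e^{zN}v$ lies in $\Phi(z)^3$, and
$$\bar\omega=e^{zN}\big(v+(\bar z-z)Nv\big)\in\Phi(z)^2.$$
So $\Phi(z)^3\cap\overline{\Phi(z)^2}\ne0$, and $H^4(X_t)$ is not pure of weight $4$ for any $t\neq0$. By (D), assertion (I) fails for $m=3$.

This also locates the error in the sketched proof of [Ch, Theorem 2.7]. That proof claims that $N^rv=0$ forces $Nv=0$ for $v\in\operatorname{Gr}^W_{d+r}H^d$. Our $v$ contradicts this with $d=4$ and $r=2$.

*Dimensions $m\ge4$.* Let $Z$ be an abelian variety of dimension $m-3$. The degeneration $X\times Z\to\Delta$ is semistable with projective components. It satisfies every $(\mathrm C_d)$ by the Künneth formula.

Let $\eta$ be a nonzero holomorphic $(m-4)$-form on $Z$. Then $\omega\times[\eta]$ is a nonzero class in $\Phi^{m-1}\cap\overline{\Phi^2}\subset H^m(X_t\times Z)$. So the middle cohomology is not pure of weight $m$, and both (I) and (II) fail. ∎
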